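# Two thresholds in the transition from dissipative to conservative hyperviscous dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that raising the order $\alpha$ of hyperviscosity turns dissipative hydrodynamics into conservative dynamics, and we find how $\alpha$ must scale with the dissipation wavenumber $\kappa\to\infty$. There are two thresholds. Below $\frac12\log_2\kappa$, all finite-energy solutions of the hyperviscous Burgers equation converge to entropy solutions. Above $\log_2\kappa$ some solutions keep their energy, and this value is sharp to leading order among bounded solutions. All solutions that start below the cutoff become conservative at $\alpha\simeq\kappa\ln\kappa$. For the three-dimensional Navier–Stokes equation this second threshold is of order $\kappa^2\ln\kappa$, far below the earlier estimate $\kappa^4$. Beyond a constant multiple of it, thermalised states persist for an exponentially long time, whose exponent we determine.

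---

Equilibrium statistical mechanics entered the theory of fluids with Hopf and Lee [1]. An ideal flow restricted to finitely many Fourier modes conserves energy and phase-space volume, and so has invariant Gibbs states. Simulations of the Galerkin-truncated Euler [2] and Burgers [3] equations approach these states, beginning, in the Burgers case, with the localised oscillations called tygers [4]. A viscous flow behaves very differently, since it can lose energy at a rate that survives the inviscid limit.

Hyperviscosity connects the two behaviours. Frisch et al. [5] observed that the $\alpha$th power of the Laplacian acts as a Galerkin truncation when $\alpha\to\infty$ at a fixed dissipation wavenumber $\kappa$. Banerjee and Ray [6] argued, from simulations and a heuristic boundary-layer criterion, that the Burgers equation already thermalises at a finite order. Their crossover is proportional to $\kappa$, and is about 230 for $\kappa$ near 100. Agrawal et al. [7] simulated the three-dimensional (3D) Navier–Stokes equation up to $\alpha=100$ and saw no suppression of dissipation. By comparing the width of the dissipative band with the spacing of lattice shells, they estimated that suppression needs $\alpha\gg\kappa^4$.

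The rigorous results closest to this problem concern the dissipative side. Tadmor [8] proved convergence to the entropy solution at fixed $\alpha$, assuming that the solutions stay uniformly bounded. Spectral schemes with high-order viscosity have been analysed under the same assumption [9]. No maximum principle supplies this bound when $\alpha>1$. Giacomelli and Otto [10] dispensed with it for fourth-order dissipation.

How large can $\alpha$ be before some flow stops dissipating, and how large must it be before every flow does? In this paper we answer both questions. The answers, $\log\kappa$ and $\kappa\ln\kappa$ for the Burgers equation, lie on either side of the crossover of Ref. [6]. We also determine the order of the second threshold for the 3D Navier–Stokes equation, and the lifetime of thermalised states beyond it.

We start with the hyperviscous Burgers equation for a real, $2\pi$-periodic field of zero mean:

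$$\partial_tu+\tfrac12\partial_xu^2=-Au,\qquad \widehat{Au}_k=D_k\hat u_k,\qquad D_k=\nu\Big(\frac{|k|}{k_d}\Big)^{2\alpha}\equiv\Big(\frac{|k|}{\kappa}\Big)^{2\alpha}.\tag{1}$$

Here $\alpha\ge1$ is real. We write $\langle\cdot\rangle$ for the spatial mean and $\|u\|^2=\langle u^2\rangle$. Constants $C$ never depend on $\alpha$ or $\kappa$. By standard parabolic theory, each $u_0\in L^2$ gives a unique global solution, smooth for $t>0$, with

$$\frac{d}{dt}\|u\|^2=-2\mathcal D,\qquad \mathcal D=\|A^{1/2}u\|^2.\tag{2}$$

To measure oscillations at scale $h$ we use the averaged fourth-order structure function

$$S_h=\int_{\mathbb R}\big\langle[u(x+r)-u(x)]^4\big\rangle\,\frac{e^{-|r|/h}}{2h}\,dr.$$

Let $\kappa_t=\kappa\,t^{-1/(2\alpha)}$ be the wavenumber that is damped at rate $1/t$.

**Theorem 1.** *For all $t>0$ and $0<h\le1$,*

$$\int_0^tS_h\,ds\le C\|u_0\|^3\Big(h+\frac{4^\alpha}{\kappa_t}\Big)^{1/2},\tag{3}$$

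*and, whatever the initial energy,*

$$\|u(t)\|^2\le\frac{C}{t^2}\Big(1+\frac{4^\alpha}{\kappa_t}\Big).\tag{4}$$

*If $|u|\le M$ up to time $t$, then also*

$$\int_0^tS_h\,ds\le CM^3\Big[\Big(h+\frac{2^\alpha}{\kappa_t}\Big)^{1/2}+\frac{\alpha^22^\alpha}{\kappa_t}\Big].\tag{5}$$

*Proof.* We pair the momentum and energy balances, as in the compensated-compactness arguments of Refs. [10, 11] (see Ref. [12] for a related identity). The new step is to control the hyperviscous term uniformly in $\alpha$.

Let $\rho$ be convolution with $e^{-|r|/h}/(2h)$, whose multiplier is $\rho_k=(1+h^2k^2)^{-1}$. Let $\chi$ have multiplier $\chi_k=(1-\rho_k)/(ik)$, with $\chi_0=0$, so that $\partial_x\chi=1-\rho$. Then

$$|\chi_k|\le g_k\equiv\min(h,1/|k|),\qquad \sum_{k\ne0}g_k^2\le Ch.$$

Hence $I=\frac12\langle u^2\,\chi u\rangle$ obeys $|I|\le Ch^{1/2}\|u\|^3$. The nonlinear term of Eq. (1) contributes

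$$\tfrac13\langle u^3(1-\rho)u\rangle-\tfrac14\langle u^2(1-\rho)u^2\rangle=\tfrac1{24}S_h$$

to $dI/dt$, as one checks by expanding the fourth power in $S_h$. Therefore

$$\frac{S_h}{24}=\frac{dI}{dt}+R,\qquad R=\frac16\sum_{k_1+k_2+k_3=0}\Big(\sum_{a=1}^3D_{k_a}\Big)\Big(\sum_{a=1}^3\chi_{k_a}\Big)\hat u_{k_1}\hat u_{k_2}\hat u_{k_3}.\tag{6}$$

The moduli in a triad are $m$, $p$ and $m+p$, with $1\le m\le p$. Thus

$$|R|\le C\sum_{1\le m\le p}g_mD_{m+p}\,|\hat u_m\hat u_p\hat u_{m+p}|.\tag{7}$$

If $p\le\kappa_t/2$, then $D_{m+p}\le1/t$, and these terms sum to at most $Ch^{1/2}\|u\|^3/t$. If $p>\kappa_t/2$, then

$$D_{m+p}=(1+m/p)^\alpha(D_pD_{m+p})^{1/2}\le W_m(D_pD_{m+p})^{1/2},\qquad W_m=\min(2,\,1+2m/\kappa_t)^\alpha.$$

By the Cauchy–Schwarz inequality, first in $p$ and then in $m$, these terms sum to at most $C(\sum g_m^2W_m^2)^{1/2}\|u\|\mathcal D$.

We have $W_m\le e^2$ for $m\le\kappa_t/\alpha$, $W_m\le(3/2)^\alpha$ for $m\le\kappa_t/4$, and $W_m\le2^\alpha$ always. Since $\sum_{m>x}m^{-2}\le2/x$,

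$$\sum_mg_m^2W_m^2\le C\Big(h+\frac{\alpha(9/4)^\alpha}{\kappa_t}+\frac{4^\alpha}{\kappa_t}\Big)\le C\Big(h+\frac{4^\alpha}{\kappa_t}\Big).\tag{8}$$

Integrating Eq. (6) and using $\int\mathcal D\,ds\le\|u_0\|^2/2$ proves (3).

For (4), Jensen's inequality gives $S_1\ge\|(1-\rho)u\|^4\ge\|u\|^4/16$. Put $G=1+4^\alpha/\kappa_t$. Applying (3) on $[s/2,s]$, for $s\le t$, gives $s\|u(s)\|^4\le C\|u(s/2)\|^3G^{1/2}$. The finite number $Y=\sup_{s\le t}s\|u(s)\|$ therefore satisfies $Y^4\le CY^3G^{1/2}$, which yields (4).

For (5) we use narrow frequency bands, a device also employed by Otto [13]. Choose a smooth $\beta\ge0$, supported in $(-1,1)$, with $\sum_j\beta(s-j)=1$. Let $u^j$ have coefficients $\beta(\alpha\ln|k|-j)\hat u_k$, and put $\lambda_j=e^{j/\alpha}$. On band $j$, $|k|$ is within a factor $e^{1/\alpha}$ of $\lambda_j$, and $D_k$ is within a factor $e^2$ of $D_{\lambda_j}$.

The band multiplier lives on two intervals of length $O(\ell)$, where $\ell=\lambda_j/\alpha$, and its $r$th derivative is $O(\ell^{-r})$ for $r\le2$. This remains true after multiplication by $D_k/D_{\lambda_j}$, by $\lambda_j\chi_k$, or by both. The corresponding kernels on the line are bounded by $C\ell/(1+\ell^2x^2)$, so their periodisations have bounded $L^1$ norm. Hence $\|u^j\|_\infty\le CM$, and applying $A$ or $\chi$ multiplies this bound by $CD_{\lambda_j}$ or $C/\lambda_j$, respectively.

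Expand the symmetric trilinear form $R$ over triples of bands $i\le j\le l$. Call a triple local if $\lambda_j\ge\kappa_t/6$ and $\lambda_i\ge\lambda_j/3$.

In any other triple, each triad has $p\le\kappa_t/2$ or $m/p\le e^{2/\alpha}/3$. Because $\beta$ gives a nonnegative partition of unity, these triples together are bounded by the sum (7) restricted to such triads. We may then replace $W_m$ by $\min(W_m,e^2(4/3)^\alpha)$, and the bound (8) becomes $C(h+\alpha(16/9)^\alpha/\kappa_t)\le C(h+2^\alpha/\kappa_t)$.

A local triple contributes only if $\lambda_l\le2e^{2/\alpha}\lambda_j$. Hölder's inequality, with $u^i$ in $L^\infty$, bounds its contribution by

$$CM\lambda_i^{-1}D_{\lambda_l}\|u^j\|\|u^l\|\le CM\frac{2^\alpha}{\kappa_t}\|A^{1/2}u^j\|\,\|A^{1/2}u^l\|.$$

There are $O(\alpha^2)$ possible offsets $(j-i,\,l-j)$, so the local triples sum to at most $CM\alpha^22^\alpha\mathcal D/\kappa_t$. Integration in time, with $\|u_0\|\le M$, gives (5). ∎

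These bounds locate the first threshold. By the entropy solution $U$ with datum $U_0\in L^2$ we mean $\partial_x\psi$, where $\psi$ is the unique continuous periodic viscosity solution [14] of $\psi_t+\psi_x^2/2=0$ that starts from a primitive of $U_0$.

**Theorem 2.** *Fix $T>0$. Consider a sequence of solutions of Eq. (1) with $\kappa\to\infty$ and varying $\alpha$, whose initial data converge weakly in $L^2$ to $U_0$.*

*(a) If $4^\alpha/\kappa\to0$, then $u\to U$ strongly in $L^4([0,T]\times[0,2\pi])$.*

*(b) The same holds if the solutions are uniformly bounded and $\alpha^22^\alpha/\kappa\to0$.*

*(c) If $2^\alpha/\kappa\to\infty$, there are uniformly bounded solutions with $U_0=0$ for which $\|u(t)\|\to1$ uniformly on $[0,T]$.*

Part (a) removes the boundedness assumption of Ref. [8], for the Burgers flux, at every order, and it lets the order diverge. Parts (b) and (c) place the threshold for bounded solutions at $\log_2\kappa+O(\log\log\kappa)$.

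*Proof of (a) and (b).* For fixed $k$ we have $|\partial_t\hat u_k|\le|k|\|u\|^2/2+D_k\|u\|$ and $D_k\to0$. Along a subsequence, every Fourier coefficient therefore converges uniformly in time, and so $\rho u$ converges uniformly for each fixed $h$. By Jensen's inequality and Theorem 1,

$$\limsup\int_0^T\langle(u-\rho u)^4\rangle\,dt=O(h^{1/2}).$$

The subsequence is thus Cauchy in $L^4$. Its limit $V$ is a weak solution of the inviscid equation, weakly continuous in $L^2$, with $V(0)=U_0$.

Next we show that $V$ dissipates energy locally. This step needs only $\alpha/\kappa\to0$. Let $\phi\ge0$ be a trigonometric polynomial of degree $L$ in $x$, smooth and compactly supported in $0<t<T$. Then

$$\langle\phi\,uAu\rangle-\langle\phi\,(A^{1/2}u)^2\rangle=\frac12\sum_{|p+q|\le L}\hat\phi_{-p-q}\big(D_p^{1/2}-D_q^{1/2}\big)^2\hat u_p\hat u_q.\tag{9}$$

Put $\Lambda=(\alpha\kappa)^{1/2}$. If $|p|,|q|\ge\Lambda$, then $|\ln(D_p/D_q)|\le2L(\alpha/\kappa)^{1/2}$. The squared difference is then $O(\alpha/\kappa)(D_pD_q)^{1/2}$, and these terms sum to $O(\alpha/\kappa)\mathcal D$. In the remaining terms $|p|,|q|\le\Lambda+L$, so eventually $D_p,D_q\le((\Lambda+L)/\kappa)^2\to0$.

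The time integral of (9) therefore tends to zero. Since $\partial_t(u^2/2)+\partial_x(u^3/3)=-uAu$, we obtain

$$\partial_t(V^2/2)+\partial_x(V^3/3)\le0.\tag{10}$$

Fejér means in $x$ extend this from our $\phi$ to all nonnegative test functions.

We now use the theorem of De Lellis, Otto and Westdickenberg [11] (see also Ref. [15]). It states that if $V\in L^4_{\rm loc}$ is a weak solution of the Burgers equation satisfying (10), then its potential, defined by $\psi_x=V$ and $\psi_t=-V^2/2$, is a viscosity solution. Here $\psi=\partial_x^{-1}V-\frac12\int_0^t\langle V^2\rangle ds$. It is continuous up to $t=0$ because $V$ is weakly continuous. Uniqueness gives $V=U$, so the whole sequence converges. ∎

Part (c) will follow from the estimates on the conservative side, to which we now turn. These hold equally for the Navier–Stokes equation on the $d$-dimensional torus, so we write both equations as

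$$\partial_tu+B(u,u)+Au=0.\tag{11}$$

For $d=1$, $B(f,g)=\frac12\partial_x(fg)$. For $d\ge2$ the fields are divergence-free with zero mean, and $B(f,g)$ is the divergence-free part of $\frac12\nabla\cdot(f\otimes g+g\otimes f)$. From here on we assume $2\alpha\ge d+3$. Solutions are then global and smooth [16], depend smoothly on their data, and obey Eq. (2).

Let $N<N'$ be consecutive moduli of nonzero lattice vectors. Let $P$ project onto $|k|\le N$, let $Q=1-P$, and let $n$ be the real dimension of the range of $P$. Define

$$\gamma=D_N,\qquad\Gamma=D_{N'},\qquad\sigma=\sum_{|k|>N}\frac{|k|^2}{D_k},\qquad\varepsilon=\gamma+\sigma.$$

Call a datum *admissible* if $u_0=Pu_0$ and $\|u_0\|\le1$. A *thermal ensemble* is a probability measure on the admissible data whose density is a nonincreasing function of $\|u_0\|$. Examples are the uniform measure and any Gibbs measure $\propto e^{-c\|u_0\|^2}du_0$, $c>0$, restricted to the unit ball. By the Liouville theorem, each is invariant under the truncated equation $\partial_tv+PB(v,v)=0$.

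**Theorem 3.** *Let $u$ solve Eq. (11) with an admissible datum, and put $v=Pu$.*

*(a) For all $t\ge0$,*

$$0\le\|u_0\|^2-\|v(t)\|^2\le2\varepsilon t,\qquad\|Qu\|\le\frac\sigma N,\qquad\|\partial_tv+PB(v,v)\|\le2\sqrt n\,\varepsilon.\tag{12}$$

*(b) Suppose $n\varepsilon\le1/10$. If $u_0$ is drawn from a thermal ensemble $\mu$, then the law $\mu_t$ of $v(t)$ satisfies*

$$\mu_t\le e^{6n\varepsilon t}\mu,\qquad\sup_\Omega|\mu_t(\Omega)-\mu(\Omega)|\le6n\varepsilon t.\tag{13}$$

The distance in (13) grows only linearly in time, even though individual trajectories may separate exponentially from the truncated ones.

*Proof.* The Cauchy–Schwarz inequality gives $|\widehat{B(f,g)}_k|\le|k|\,\|f\|\|g\|$. With $b=N\sqrt n$ it follows that

$$\|PB(f,g)\|\le b\|f\|\|g\|,\qquad\|A^{-1/2}QB(f,g)\|\le\sigma^{1/2}\|f\|\|g\|.\tag{14}$$

The shell $N'$ contains at least two vectors, so $\sigma\ge2N^2/\Gamma$.

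(a) For $w=Qu$, the bounds (14) and Young's inequality give

$$\frac d{dt}\|w\|^2+\|A^{1/2}w\|^2\le\sigma.$$

Hence $\|w\|^2\le\sigma/\Gamma\le\sigma^2/N^2$, and $\|w(t)\|^2+\int_0^t\|A^{1/2}w\|^2ds\le\sigma t$. By Eq. (2),

$$\|u_0\|^2-\|v(t)\|^2=\|w(t)\|^2+2\int_0^t\big(\|A^{1/2}w\|^2+\|A^{1/2}v\|^2\big)ds\le2(\sigma+\gamma)t.$$

The last bound in (12) follows from $\partial_tv+PB(v,v)=-Av-PB(u+v,w)$.

(b) We use an invariant cone, as in the theory of inertial manifolds [17], to control the Jacobian of the map $\Phi_t:u_0\mapsto v(t)$. Let $z$ be the difference of two admissible solutions, or a solution of the linearised equation, with $z(0)=Pz(0)\ne0$. In both cases $\partial_tz+B(f,z)+Az=0$ with $\|f\|\le2$. Put

$$\theta=4(\sigma/\Gamma)^{1/2}\le3\sigma/N\le1.$$

As long as $\|Qz\|\le\theta\|Pz\|$, we have $\|z\|^2\le2\|Pz\|^2$, and (14) gives

$$\frac d{dt}\|Qz\|^2\le-\Gamma\|Qz\|^2+8\sigma\|Pz\|^2,\qquad\frac d{dt}\|Pz\|^2\ge-(2\gamma+6b)\|Pz\|^2.$$

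The second inequality keeps $Pz$ from vanishing. The hypothesis implies $\Gamma\ge2N^2/\sigma\ge20b$, and so $2\gamma+6b<\Gamma/2$. On the boundary of the cone, therefore,

$$\frac d{dt}\big(\|Qz\|^2-\theta^2\|Pz\|^2\big)\le\big[8\sigma-\theta^2(\Gamma-2\gamma-6b)\big]\|Pz\|^2<0.$$

Thus $z$ never leaves the cone. It follows that $\Phi_t$ is injective and that its derivative $J$ is invertible. Moreover, tangent solutions satisfy $Qz=\Theta Pz$ for a linear map $\Theta(t)$ of norm at most $\theta$. Consequently

$$\frac d{dt}\ln\det J=-\operatorname{tr}\big[A+2PB(u,\cdot)+2PB(u,\Theta\,\cdot)\big],$$

with the trace taken on the range of $P$.

Evaluate the trace in an orthonormal basis of complex Fourier modes. The diagonal entries of the first term are at most $\gamma$. Those of the second vanish, because they involve only the mean of $u$. Those of the third have modulus at most $2N\theta\le6\sigma$. Hence $\det J\ge e^{-6n\varepsilon t}$.

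Let $F$ be the density of $\mu$. The density of $\mu_t$ at $\Phi_t(u_0)$ is $F(u_0)/\det J$. Since $\|\Phi_t(u_0)\|\le\|u_0\|$, we have $F(u_0)\le F(\Phi_t(u_0))$, which proves the first bound in (13). It implies $\mu_t(\Omega)-\mu(\Omega)\le1-e^{-6n\varepsilon t}$. Applying this to $\Omega$ and to its complement proves the second. ∎

When $\nu$ and $k_d$ are fixed with $N<k_d<N'$, $\varepsilon$ decays exponentially in $\alpha$. Equation (12) and Gronwall's inequality then give the convergence announced in Ref. [5], with a rate. To make the bounds explicit, compare the sum defining $\sigma$ with an integral:

$$\sigma\le\frac{2(N+1)^2}{\Gamma}\Big(1+\frac{N+1}{2\alpha-3}\Big)\quad(d=1),\qquad\sigma\le\frac{C_dN^{d+2}}{\Gamma}\quad(\text{all }d).\tag{15}$$

For the parameters of Ref. [6], $\nu=10^{-20}$ and $k_d=100$, the choice $N=100$ gives $\varepsilon<2\times10^{-6}$ for every $\alpha\ge3500$.

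*Proof of Theorem 2(c).* A single wave above half the cutoff is a familiar steady state of the truncated equation, and it remains almost steady here. Let

$$m_*=\kappa\,(\kappa2^{-\alpha})^{1/(2\alpha-1)}.$$

Then $D_{m_*}=2^{-\alpha}m_*$, and $\kappa/2\le m_*\le\kappa$ once $1\le\kappa\le2^\alpha$. Take $m=\lceil m_*\rceil$ and $u_0=\sqrt2\sin mx$, which tends weakly to zero.

Only multiples of $m$ are excited. The proof of Theorem 3(a) therefore applies with $N=m$ and with $\sigma$ summed over those multiples. Since $k^2/D_k$ decreases with $k$,

$$\gamma\le\kappa2^{-\alpha}e^{4\alpha/\kappa},\qquad\sigma=\frac{2m^2}{D_m}\sum_{j\ge2}j^{2-2\alpha}\le C\kappa2^{-\alpha}.$$

The first bound equals $(\kappa2^{-\alpha})^{1-a}\kappa^a$ with $a=4/(\kappa\ln2)$. Both bounds thus tend to zero, and $\|u(t)\|\to1$ by (12). Finally, Duhamel's formula gives $|\hat u_k|\le|k|/(2D_k)$ for $|k|\ge2m$, so $|u|\le\sqrt2+\sigma$. ∎

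We can now locate the second threshold. Fix $T>0$. Call a sequence of equations with $N\to\infty$ *conservative* if $\|u_0\|^2-\|Pu(t)\|^2\to0$, uniformly over admissible data and over $t\le T$.

**Theorem 4.** *(a) For the Burgers equation, $\nu$ can be chosen to make the sequence conservative if*

$$\alpha/N-\ln N\to+\infty.\tag{16}$$

*For odd $N$ this condition is also necessary. More precisely, the sequence is then conservative if and only if $D_N\to0$ and $D_{N+1}/N^2\to\infty$. For even $N$, the condition $\alpha/N-\frac12\ln N\to+\infty$ is necessary.*

*(b) For the 3D Navier–Stokes equation, $\nu$ can be so chosen if $\alpha\ge(5+\eta)N^2\ln N$ for some fixed $\eta>0$. If $N'$ is not an integer, then $\alpha\ge\frac23N^2\ln N$ is necessary for large $N$.*

*Proof.* For sufficiency, note that $\gamma\propto\nu$ and $\sigma\propto1/\nu$, and choose $\nu$ so that $\gamma=\sigma$. We have $\gamma/\Gamma=(N/N')^{2\alpha}$, and $N'^2\ge N^2+1$ in 3D. The bounds (15) then give

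$$\varepsilon\le CN(1+1/N)^{-\alpha}\quad(d=1,\ \alpha\ge N),\qquad\varepsilon\le CN^{5/2}(1+N^{-2})^{-\alpha/2}\quad(d=3).\tag{17}$$

These tend to zero under the stated conditions, and Theorem 3(a) applies. In one dimension, the conditions $D_N\to0$ and $D_{N+1}/N^2\to\infty$ force $\alpha/N\to\infty$, so they too give $\varepsilon\to0$ by (15).

For necessity, suppose that the sequence is conservative. Then $\int_0^T\mathcal D\,dt\to0$ and $\sup_{t\le T}\|Qu\|\to0$ for all admissible data. A single wave with $|k|=N$ excites only its own harmonics, so its energy decays at least as fast as $e^{-2\gamma t}$. Hence $\gamma\to0$.

We shall construct solutions in which a mode beyond the cutoff, with damping rate $D_*$, has a real amplitude $y$ such that

$$y(0)=0,\qquad |y|\le\sqrt2,\qquad D_*y^2\le2\mathcal D,\qquad\dot y+D_*y=-c\,(1+o(1)),\tag{18}$$

with $c\ge N/4$ and the error uniform on $[0,T]$. Integrating the last relation gives

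$$cT(1+o(1))\le\sqrt2+(D_*T)^{1/2}\Big(2\int_0^T\mathcal D\,dt\Big)^{1/2}.$$

This forces $D_*/N^2\to\infty$, and therefore $D_*/(N^2\gamma)\to\infty$.

For the Burgers equation, take $m=\lfloor N/2\rfloor+1$ and $u_0=\sqrt2\sin mx$. The solution is $u=\sum_{j\ge1}s_j\sin jmx$, only $j=1$ lies below the cutoff, and

$$\dot s_2+D_{2m}s_2=m\Big(\sum_{j\ge1}s_js_{j+2}-\frac{s_1^2}2\Big).$$

By assumption $s_1^2\to2$ and $\sum_{j\ge2}s_j^2\to0$, so (18) holds with $y=s_2$ and $c=m$. For odd $N$ we have $2m=N+1$. Then $(1+1/N)^{2\alpha}/N^2\to\infty$, which implies (16). For even $N$ we have $2m=N+2$, which gives the weaker condition.

For the Navier–Stokes equation, take a lattice vector of length $N'$. Since $N'$ is not an integer, it has at least two nonzero components. Write it as $\mathbf p+\mathbf q$, where $\mathbf q$ keeps only a component of largest modulus. Then $\mathbf p\perp\mathbf q$, both vectors are nonzero and have length at most $N$, and $|\mathbf q|\ge N/\sqrt3$. Let $\mathbf e$ be a unit vector normal to both. Direct substitution shows that

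$$\mathbf u=e^{-D_{\mathbf p}t}\sin(\mathbf p\cdot\mathbf x)\,\frac{\mathbf q}{|\mathbf q|}+\mathbf e\sum_{j\in\mathbb Z}c_j(t)\cos\big[(\mathbf q+j\mathbf p)\cdot\mathbf x\big]$$

solves Eq. (11) with constant pressure, provided that

$$\dot c_j+D_{\mathbf q+j\mathbf p}\,c_j=\tfrac12|\mathbf q|\,e^{-D_{\mathbf p}t}(c_{j+1}-c_{j-1}).$$

The datum $c_j(0)=\delta_{j0}$ is admissible, and all modes with $j\ne0$ lie beyond the cutoff. Thus $D_{\mathbf p}\le\gamma\to0$, $c_2\to0$ and $c_0^2\to1$, whence $c_0\to1$ by continuity in time. So (18) holds with $y=c_1$, $c=|\mathbf q|/2$ and $D_*=\Gamma$.

By Legendre's three-square theorem, every positive integer congruent to $1,2,3,5$ or $6$ modulo $8$ is a sum of three squares. Hence $N'^2\le N^2+3$ and $\Gamma/\gamma\le e^{3\alpha/N^2}$. As $\Gamma/\gamma$ must eventually exceed $N^2$, the claim follows. ∎

The order $\kappa^2\ln\kappa$ in 3D does not rely on fine tuning. If $\kappa^2$ stays a fixed distance $\eta$ from the integers, then (15) gives $\varepsilon\to0$ as soon as $\alpha\ge6\eta^{-1}\kappa^2\ln\kappa$. The spacing of shells is thus decisive, as Agrawal et al. [7] proposed, but the order required is much smaller than $\kappa^4$.

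How long does a thermalised state last? Take $\gamma=\sigma$. By (17), $n\varepsilon\to0$ when $\alpha\ge(2+\eta)N\ln N$ for the Burgers equation, and when $\alpha\ge(11+\eta)N^2\ln N$ in 3D. Let $\mu$ be the uniform ensemble, and let $\tau$ be the infimum of the times at which the distance in (13) exceeds $1/4$. Theorem 3 gives $\tau\ge1/(24n\varepsilon)$.

For an upper bound, fix a wave with $|k|=N$, which accounts for two real coordinates. Under $\mu$, its contribution to $\|v\|^2$ exceeds $1/n$ with probability $(1-1/n)^{n/2}\ge1/2$. Under $\mu_t$ with $t<\tau$ this probability is at least $1/4$, so the mean of $\mathcal D$ is at least $\gamma/(4n)$. Equation (2) then gives $\tau\le2n/\gamma$. Finally, $\gamma^2=\gamma\sigma$ lies between $2N^2(N/N')^{2\alpha}$ and $C_dN^{d+2}(N/N')^{2\alpha}$. The two bounds on $\tau$ therefore combine to

$$\ln\tau=\alpha\ln(N'/N)+O(\ln N).\tag{19}$$

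In conclusion, the passage from dissipative to conservative dynamics, taken over all initial data, has two widely separated thresholds. The first is set by the ratio $4^\alpha$ between the damping rates of a wave and its second harmonic. The second is set by the ratio between the damping rates of neighbouring shells. For the sinusoidal datum of Ref. [6], Theorems 2 and 4 prove that a transition occurs: the flow converges to the dissipative sawtooth when $4^\alpha\ll\kappa$, and it keeps its energy, for suitable $\nu$, under condition (16).

Three questions remain open. Without the boundedness assumption, we have located the first threshold only to within a factor of two. For one fixed smooth datum, we have not determined where between the thresholds the change takes place; the estimate $\alpha\propto\kappa$ of Ref. [6] is compatible with our results, and is the scale at which our control of the nonlocal term (9) ends. Lastly, we have proved that thermalised states persist, but not that other states relax to them, which to our knowledge is unproved even for the truncated equations.

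---

[1] E. Hopf, J. Rational Mech. Anal. **1**, 87 (1952); T. D. Lee, Q. Appl. Math. **10**, 69 (1952).

[2] C. Cichowlas, P. Bonaïti, F. Debbasch, and M. Brachet, Phys. Rev. Lett. **95**, 264502 (2005).

[3] A. J. Majda and I. Timofeyev, Proc. Natl. Acad. Sci. USA **97**, 12413 (2000).

[4] S. S. Ray, U. Frisch, S. Nazarenko, and T. Matsumoto, Phys. Rev. E **84**, 016301 (2011).

[5] U. Frisch, S. Kurien, R. Pandit, W. Pauls, S. S. Ray, A. Wirth, and J.-Z. Zhu, Phys. Rev. Lett. **101**, 144501 (2008).

[6] D. Banerjee and S. S. Ray, *Transition from dissipative to conservative dynamics in equations of hydrodynamics*, arXiv:1403.6599.

[7] R. Agrawal, A. Alexakis, M. E. Brachet, and L. S. Tuckerman, *Turbulent cascade, bottleneck and thermalized spectrum in hyperviscous flows*, arXiv:1911.05623.

[8] E. Tadmor, Commun. Math. Sci. **2**, 317 (2004).

[9] E. Tadmor, in *Numerical Methods for Fluid Dynamics IV*, edited by M. J. Baines and K. W. Morton (Clarendon, Oxford, 1993), p. 69; H. Ma, SIAM J. Numer. Anal. **35**, 893 (1998).

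[10] L. Giacomelli and F. Otto, Commun. Pure Appl. Math. **58**, 297 (2005).

[11] C. De Lellis, F. Otto, and M. Westdickenberg, Q. Appl. Math. **62**, 687 (2004).

[12] M. Goldman, M. Josien, and F. Otto, arXiv:1503.06059.

[13] F. Otto, J. Funct. Anal. **257**, 2188 (2009).

[14] M. G. Crandall and P.-L. Lions, Trans. Amer. Math. Soc. **277**, 1 (1983).

[15] G. Cao and G.-Q. G. Chen, arXiv:2212.11430.

[16] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires* (Dunod, Paris, 1969).

[17] C. Foias, G. R. Sell, and R. Temam, J. Differential Equations **73**, 309 (1988); J. Mallet-Paret and G. R. Sell, J. Amer. Math. Soc. **1**, 805 (1988).
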